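\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\restate}[2]{\medskip\noindent{\bf Theorem~\ref{#1}.}\ {\sl #2}\smallskip}

\title{Concordance homomorphisms from doubled knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu$ be an integer-valued slice-torus invariant and let $D_+(K,t)$ be the positive $t$--twisted double of $K$. Livingston and Naik showed that $\nu(D_+(K,t))$ falls from 1 to 0 somewhere between two Thurston--Bennequin bounds. We prove that for every such $\nu$ there is a concordance homomorphism $\theta_\nu$ for which the value is 1 when $t<\theta_\nu(K)$ and 0 when $t>\theta_\nu(K)$. The same homomorphism controls all satellites of winding number zero and wrapping number two. In particular, the satellite formula that Lewark and Zibrowius proved for the mod 2 Rasmussen invariant holds for every $\nu$, apart from at most one value of $t$. The exception does occur for the invariant $q_M$ of Iida and Taniguchi. It never occurs for $\tau$, or for the Rasmussen invariant over any field. This settles two questions and a conjecture of Lewark and Zibrowius.

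As an application, any two values allowed by the genus are realized simultaneously by $\tau$ and $s/2$ on a knot with a prescribed Seifert form.
\end{abstract}

\maketitle

\section{Introduction}

The Ozsv\'ath--Szab\'o invariant $\tau$ \cite{os} and half the Rasmussen invariant $s$ \cite{ra} are the first examples of \emph{slice-torus invariants} \cite{liv}. These are the knot invariants $\nu$ that (1) add under connected sum, (2) satisfy $|\nu(K)|\le g_4(K)$, and (3) take the value $(p-1)(q-1)/2$ on each positive torus knot $T_{p,q}$. Further examples are $s_p/2$, where $s_p$ is the Rasmussen invariant over a field of characteristic $p$ (so $s=s_0$), and the Seiberg--Witten invariant $q_M$ of Iida and Taniguchi \cite{it}. Throughout, $\nu$ is an \emph{integer-valued} slice-torus invariant, $\cC$ is the smooth concordance group, $U$ is the unknot, and $-K$ is the reversed mirror image of $K$.

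Write $D_\pm(K,t)$ for the $t$--twisted doubles of $K$, and $\TB$ for the maximal Thurston--Bennequin number. Livingston and Naik \cite{ln} proved that there is an integer $t_K$, depending on $\nu$, with
\begin{equation}\label{eq:ln}
\nu(D_+(K,t))=\begin{cases}1& t\le t_K,\\ 0& t>t_K,\end{cases}
\qquad\qquad \TB(K)\le t_K<-\TB(-K).
\end{equation}
For general $\nu$, Park \cite{park} later showed that $t_K+t_J\le t_{K\#J}\le t_K-t_{-J}$, and Cavallo and Collari \cite{cc} extended the construction to links. More is known for particular invariants. Hedden \cite{hed} proved that $t_K=2\tau(K)-1$ when $\nu=\tau$, and Levine \cite{lev} extended this to plumbings of two knotted annuli. Hedden and Ording \cite{ho} found that $s$ behaves differently, and Kim and Lee \cite{kl} bounded $t_K$ by blowing up. The strongest result, which we recall below, is that of Lewark and Zibrowius \cite{lz} for $s_2$.

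Our first theorem needs nothing beyond properties (1)--(3) and integrality.

\begin{theorem}\label{thm1}
There is a unique homomorphism $\theta=\theta_\nu\colon\cC\to\R$ such that, for all $K$ and $t$,
\[
\big(\nu(D_+(K,t)),\,\nu(D_-(K,t))\big)=\begin{cases}(1,0)& t<\theta(K),\\ (0,-1)& t>\theta(K).\end{cases}
\]
It satisfies $\TB(K)+1\le\theta(K)\le-\TB(-K)-1$.
\end{theorem}

Thus $\theta(K)-1\le t_K\le\theta(K)$. The homomorphism also governs many other satellites. In this paper a \emph{pattern} is an oriented knot $P$ in the solid torus that meets a meridian disk transversely in two points of opposite sign, and $P(K,t)$ is its $t$--twisted satellite with companion $K$. Consider the formula
\begin{equation}\label{eq:lz}
\nu(P(K,t))=\nu(P(U,\,t-t_K-1)).
\end{equation}
Lewark and Zibrowius proved \eqref{eq:lz} for $\nu=s_2/2$ and deduced that $t_K+1$ is then a homomorphism. They conjectured the same for every $s_p$, and they asked whether \eqref{eq:lz} holds for $\tau$ and whether it holds for every $\nu$ \cite[Sections 1 and 2]{lz}. The next three theorems decide all of this.

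\begin{theorem}\label{thm2}
Let $P$ be a pattern.
\begin{enumerate}
\item[(a)] If $t-\theta(K)<u-\theta(J)$, then $\nu(P(K,t))\ge\nu(P(J,u))$.
\item[(b)] For each $K$, formula \eqref{eq:lz} holds for all $t$ with at most one exception.
\end{enumerate}
\end{theorem}

Neither the case $t=\theta(K)$ left open in Theorem~\ref{thm1} nor the exception in Theorem~\ref{thm2} can be removed.

\begin{theorem}\label{thm3}
Let $\nu=q_M$, and let $K$ be a knot of genus $g\ge1$ with $\TB(K)=2g-1$, for instance a nontrivial positive torus knot. Then $\theta(K)=2g$, $t_K=\theta(K)-1$ and $t_{-K}=\theta(-K)$. In particular $t_K+1$ is not additive, and \eqref{eq:lz} fails for $D_-(K,2g)$.
\end{theorem}

For the invariants that motivated \cite{ln} there is no exception.

\begin{theorem}\label{thm4}
If $\nu=\tau$, or $\nu=s_p/2$ with $p$ zero or prime, then \eqref{eq:lz} holds for all $P$, $K$ and $t$. Moreover, $t_K+1$ equals $\theta(K)$, and so is a concordance homomorphism.
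\end{theorem}

We do not know whether $\theta_\nu$ is integer-valued for every $\nu$.

Livingston and Naik also realized every possible value of one invariant $\nu$ on knots with a given Seifert form. Lewark and Zibrowius realized every possible value of the pair $(\tau,s_2/2)$ on Alexander polynomial one knots of a given genus. Theorem~\ref{thm2} leads to a stronger statement of this kind.

\begin{theorem}\label{thm5}
Suppose that $\theta_{\nu_1},\dots,\theta_{\nu_r}$ are linearly independent over $\R$. Given a $2g\times2g$ Seifert matrix $A$ and integers $a_i$ with $|a_i|\le g$, some knot $K$ bounds a genus $g$ surface with Seifert matrix $A$ and has $\nu_i(K)=a_i$ for all $i$. The hypothesis holds for the pair $\tau$, $s/2$.
\end{theorem}

\section{Band moves and 4--genus}

A \emph{framed knot} is a pair $X=(K,t)$. Framed knots are added by taking connected sums and adding framings, and $-X=(-K,-t)$. Up to concordance they form the group $G=\cC\oplus\Z$. We set $e=(U,-1)$.

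For a pattern $P$, the knot $P(X+Y)$ arises from $P(X)$ by tying $Y$ into the two strands that cross the meridian disk. Hence $Y\mapsto P(X+Y)$ is again the satellite operation of a pattern. The concordance class of $P(X)$, and so $\nu(P(X))$, depends only on the class of $X$ in $G$.

Let $L(X)$ be the oriented boundary of the annulus with core $K$ and framing $t$. Plumbing a positive Hopf band onto this annulus replaces two parallel arcs of $L(X)$ by a clasp and produces $D_+(X)$. We have $D_+(0)=U$, $D_+(e)=T_{2,3}$ and $D_-(X)=-D_+(-X)$.

All band moves are oriented. Two knots related by two band moves cobound a surface of genus one, so their values of $\nu$ differ by at most 1. For example, cutting the band at the meridian disk turns $P(X)$ and $P(Y)$ into the same link. Therefore, as in \cite{ln},
\begin{equation}\label{eq:mod}
|\nu(P(X))-\nu(P(Y))|\le1.
\end{equation}

\begin{lemma}\label{glue}
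Let balls $B$ and $B'$ meet oriented links $L$ and $L'$ in trivial two-string tangles. Let $\phi\colon(B,B\cap L)\to(B',B'\cap L')$ be a diffeomorphism that reverses the orientations of both the ball and the strings. Form $L''$ by deleting the two balls and gluing by $\phi$. If $\alpha$ is either string in $B$, then one band move takes the connected sum of $L$ and $L'$ along $\alpha$ and $\phi(\alpha)$ to $L''$.
\end{lemma}

\begin{proof}
A disk $\Delta$ cuts $B$ into balls $B_1\supset\alpha$ and $B_2$, each containing one unknotted string. Deleting only $B_1$ and $\phi(B_1)$ and gluing gives the connected sum. In the result, $B_2$ and $\phi(B_2)$ form a ball $\Delta\times[-1,1]$. It contains an unknotted arc with both ends on $\Delta\times\{1\}$, together with the reversed reflection of that arc. The evident band move turns these into two vertical arcs. Collapsing the product then gives $L''$.
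\end{proof}

The main geometric observation is that moving a companion from one satellite to another costs genus one, rather than the genus two suggested by \eqref{eq:mod}.

\begin{theorem}\label{exchange}
For all patterns $P,Q$ and framed knots $X,Y,Z$, the knots $P(X+Z)\#Q(Y)$ and $P(X)\#Q(Y+Z)$ are related by two band moves.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{glue} to $P(X)$ and $L(Z)$. Take $B$ to be a neighborhood of the meridian disk, $B'$ a neighborhood of a spanning arc of the annulus, and $\alpha$ the strand that crosses the disk positively. Then one band move takes $P(X)\#L(Z)$ to $P(X+Z)$, where the sum is along the component of $L(Z)$ oriented like the core. The same holds for $Q(Y)$. Since connected sum along a fixed component is commutative, both knots in the statement are one band move from the single link $P(X)\#Q(Y)\#L(Z)$.
\end{proof}

\begin{corollary}\label{compare}
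If $\nu(P(X))>\nu(P(Y))$ for one pattern $P$, then $\nu(Q(X))\ge\nu(Q(Y))$ for every pattern $Q$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{exchange} to the framed knots $Y$, $Y$ and $X-Y$. It gives
\[
\nu(Q(X))-\nu(Q(Y))\ \ge\ \nu(P(X))-\nu(P(Y))-1.
\]
The right side is nonnegative because $\nu$ is integer-valued.
\end{proof}

A second use of Lemma~\ref{glue} brings in property (3).

\begin{theorem}\label{amplify}
For every framed knot $X$ and every $n\ge1$,
\[
\nu(D_+(e-nX))\ \ge\ 1-n\,\nu(D_+(X)).
\]
\end{theorem}

\begin{proof}
The trefoil $D_+(e)$ bounds a plumbing of two positive Hopf bands. Choose $n$ more disjoint spanning arcs in the first band. Along each arc plumb a positive Hopf band, and along a spanning arc of that band plumb another. Call each such pair of bands a \emph{tail}. Let $J_i$ be the boundary of the surface obtained by removing the first $i$ tails and tying $-X$ into the first band at each of their places. Every $J_i$ is a knot, and $J_n=D_+(e-nX)$.

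The knot $J_0$ bounds a plumbing of $2n+2$ positive Hopf bands. This surface is quasipositive, and so lies in the fiber of a positive torus knot \cite{ru3,ru5}. By \cite[Theorem 4]{liv}, $\nu(J_0)$ is its genus, $n+1$.

Cutting the outer band of the next tail is a band move from $J_i$ to a link $L$ that has a clasp in place of that tail. A clasp is a trivial tangle. The knot $-D_+(X)$ consists of the reversed mirror image of this clasp and the two edges of a band tied into $-X$. Gluing $L$ to $-D_+(X)$ along the clasps therefore gives $J_{i+1}$. By Lemma~\ref{glue}, two band moves take $J_i\#-D_+(X)$ to $J_{i+1}$. Hence
\[
\nu(J_{i+1})\ge\nu(J_i)-\nu(D_+(X))-1,
\]
and we sum over $i$.
\end{proof}

\section{Knot invariants and satellites}

For $X,Y\in G$, write $X\succeq Y$ if $\nu(P(X))\ge\nu(P(Y))$ for every pattern $P$. This relation is transitive. It is invariant under translation because $Y\mapsto P(X+Y)$ is a pattern operation.

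Put $f(X)=\nu(D_+(X))\in\{0,1\}$. Then $f$ preserves order, $f(0)=0$ and $f(e)=1$. Corollary~\ref{compare} gives
\begin{equation}\label{eq:order}
f(X)=1\ \Longrightarrow\ X\succeq0,\qquad\qquad f(X)=0\ \Longrightarrow\ X\preceq e.
\end{equation}
In particular $e\succeq0$, so $\nu(P(K,t))$ is non-increasing in $t$.

\restate{thm1}{There is a unique homomorphism $\theta\colon\cC\to\R$ such that $(\nu(D_+(K,t)),\nu(D_-(K,t)))$ is $(1,0)$ for $t<\theta(K)$ and $(0,-1)$ for $t>\theta(K)$. It satisfies $\TB(K)+1\le\theta(K)\le-\TB(-K)-1$.}

\begin{proof}
If $f(X)=f(Y)=1$, then $X+Y\succeq X$ by \eqref{eq:order}, so $f(X+Y)=1$. If $f(X)=f(Y)=0$, then $X+Y-e\preceq X$, so $f(X+Y-e)=0$. Apply the first fact to $(K,t_K)$ and $(J,t_J)$, and the second to $(K,t_K+1)$ and $(J,t_J+1)$. This gives
\[
t_K+t_J\ \le\ t_{K\#J}\ \le\ t_K+t_J+2,
\]
where the left inequality recovers Park's. It follows that the limit
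\[
\theta(K)=\lim_{n\to\infty}t_{nK}/n
\]
exists, that $\theta$ is a homomorphism, and that $t_K\le\theta(K)$.

Now let $X=(K,t_K+1)$, so that $f(X)=0$. By Theorem~\ref{amplify}, $f(e-nX)=1$ for all $n\ge1$. This means that
\[
-1-n(t_K+1)\ \le\ t_{-nK}\ \le\ -n\,\theta(K).
\]
Letting $n$ grow gives $\theta(K)\le t_K+1$.

The two bounds on $\theta(K)$ and \eqref{eq:ln} give the values of $\nu(D_+(K,t))$. Those of $\nu(D_-(K,t))$ follow from $D_-(K,t)=-D_+(-K,-t)$. Any homomorphism with these properties is within 1 of $t_K$, and two homomorphisms at bounded distance coincide.

Finally, Legendrian connected sum gives $\TB(nK)\ge n(\TB(K)+1)-1$. Since $t_{nK}\ge\TB(nK)$, we get $\theta(K)\ge\TB(K)+1$. The upper bound is the same inequality for $-K$.
\end{proof}

\restate{thm2}{{\rm(a)} If $t-\theta(K)<u-\theta(J)$, then $\nu(P(K,t))\ge\nu(P(J,u))$. {\rm(b)} For each $P$ and $K$, formula \eqref{eq:lz} holds for all $t$ with at most one exception.}

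\begin{proof}
(a) The hypothesis says that $t-u<\theta(K\#-J)$. By Theorem~\ref{thm1} and \eqref{eq:order}, $(K,t)-(J,u)\succeq0$.

(b) Let $X=(K,t_K+1)$. Since $f(X+e)=1$ and $f(X)=0$, we have $-e\preceq X\preceq e$. Put
\[
h(m)=\nu(P(U,m)),\qquad h'(m)=\nu(P(K,m+t_K+1)).
\]
Then $h(m+1)\le h'(m)\le h(m-1)$. Both functions are non-increasing, and by \eqref{eq:mod} they take at most two values in all.

If $h$ is constant, then $h'=h$. Otherwise $h$ drops exactly once, say between $m_0-1$ and $m_0$, and $h'=h$ away from these two integers. If $h'$ disagreed with $h$ at both of them, it would increase there.
\end{proof}

\noindent{\bf Example.} For the right-handed trefoil, Theorem~\ref{thm1} gives $2\le\theta_\nu\le5$. The value is 2 for $\tau$ \cite{hed} and for $q_M$ (Theorem~\ref{thm3}). By Theorem~\ref{thm4} and the computations in \cite{lz}, it is 3 for $s/2$ and 4 for $s_2/2$. So, for every integer $n$, we have $s(D_+(nT_{2,3},t))=2$ exactly when $t<3n$.

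\medskip
\noindent{\bf Remark.} Theorem~\ref{thm1} fails without integrality. The average of $\tau$ and $s/2$ has properties (1)--(3), and it equals $1/2$ on $D_+(nT_{2,3},t)$ for $2n\le t<3n$.

\section{The invariant $q_M$}

For a knot $J$, let $\Sigma(J)$ be its double branched cover and $\sigma(J)$ its signature. Let $m(J)$ be the least grading in which $\widehat{HF}(\Sigma(J),\mathfrak s_0)$ is nonzero, where $\mathfrak s_0$ is the spin structure. Iida and Taniguchi \cite[Theorem 1.10]{it} prove that $q_M$ is an integer-valued slice-torus invariant and that
\[
q_M(J)\ge m(-J)-\tfrac34\sigma(J).
\]
Suppose that $\widehat{HF}(\Sigma(J),\mathfrak s_0)$ has rank one and lies in grading $d$. Applying the inequality to $J$ and to $-J$ gives
\begin{equation}\label{eq:qm}
q_M(J)=-d-\tfrac34\sigma(J).
\end{equation}

\restate{thm3}{Let $\nu=q_M$, and let $K$ have genus $g\ge1$ and $\TB(K)=2g-1$. Then $\theta(K)=2g$, $t_K=\theta(K)-1$ and $t_{-K}=\theta(-K)$. In particular $t_K+1$ is not additive, and \eqref{eq:lz} fails for $D_-(K,2g)$.}

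\begin{proof}
Put $t=2g$ and $K'=K\#K^r$, where $K^r$ is the reverse of $K$. Then $K'$ has genus $t$. Apply the Akbulut--Kirby description \cite{ak} to the genus one surface of $D_-(K,t)$. It presents the branched cover as $2t$--surgery on $K'$ together with $2$--surgery on a meridian. Hence
\[
\Sigma(D_-(K,t))=S^3_{(4t-1)/2}(K').
\]

We use the rational surgery formula \cite{osq}. In its labeling of spin$^c$ structures, conjugation is $i\mapsto1-i$ modulo $4t-1$, so $\mathfrak s_0$ has label $i=2t$. The mapping cone for this label is built from the complexes $\widehat A_k$ with
\[
k=\lfloor(2t+(4t-1)j)/2\rfloor,\qquad j\in\Z.
\]
Here $k\ge t$ for $j\ge0$, and $k\le-t$ for $j<0$. As $K'$ has genus $t$, the vertical map is a quasi-isomorphism in the first range, and the horizontal map is one in the second. The cone therefore reduces to a surjection from a two-dimensional space to a one-dimensional space, and its homology has rank one. By \cite[Proposition 1.6]{nw}, the grading is the same as for surgery on the unknot, because $V_t(K')=0$.

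The knots $D_-(K,t)$ and $D_-(U,t)$ also have the same Seifert form. So \eqref{eq:qm} gives
\[
q_M(D_-(K,2g))=q_M(D_-(U,2g))=-1.
\]
By Theorem~\ref{thm1}, $\theta(K)\le2g$. Also $\theta(K)\ge\TB(K)+1=2g$, so equality holds.

Taking mirror images, $f(-K,-2g)=1$. Thus $t_{-K}\ge-2g=\theta(-K)$, and again equality holds. By \eqref{eq:order} we have $(K,2g)\preceq0$, so $f(K,2g)=0$ and $t_K=2g-1$.

Now $(t_K+1)+(t_{-K}+1)=1$, whereas $t_{K\#-K}+1=0$. Formula \eqref{eq:lz} would give $q_M(D_-(K,2g))=q_M(D_-(U,0))=0$, so it fails.
\end{proof}

\section{The Ozsv\'ath--Szab\'o and Rasmussen invariants}

\restate{thm4}{If $\nu=\tau$ or $\nu=s_p/2$, then \eqref{eq:lz} holds for all $P$, $K$ and $t$, and $t_K+1=\theta(K)$.}

\smallskip
It suffices to find, for each $K$, an integer $t_0$ such that
\begin{equation}\label{eq:null}
\nu(P(K,t_0))=\nu(P(U,0))\quad\text{for every pattern }P.
\end{equation}
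Indeed, translation invariance then gives $\nu(P(nK,t))=\nu(P(U,t-nt_0))$ for all $n$, $t$ and $P$. Taking $P=D_+$ gives $t_{nK}=nt_0-1$, and so $t_K+1=t_0=\theta(K)$.

\begin{proof}[Proof for $\tau$]
Cavallo's integer-valued extension of $\tau$ to links is additive under split union. A band move that merges two components either preserves it or lowers it by one \cite{cav}, \cite[Section 2.1]{cc}. It agrees with the invariant $\tau_{\rm top}$ \cite[Theorem 5.26]{hr}.

For a link $L$, let $g(L)$ be the minimum of $(|L|-\chi(F))/2$ over its Seifert surfaces $F$. Cheng, Hedden and Sarkar \cite[Theorem 1.2]{chs} prove that a Murasugi sum along minimizing surfaces has $\tau=g$ if and only if both summands do.

We may assume that $K$ is nontrivial. Put $X=(K,2\tau(K))$. The annulus is minimizing for $L(X)$, so $g(L(X))=1$. One band move merges $L(X)$ into the unknot, so $\tau(L(X))\le1$. The positive Hopf link has $\tau=g=1$. If $\tau(L(X))$ were 1, we would therefore have $\tau(D_+(X))=g(D_+(X))=1$. This contradicts Hedden's formula $t_K=2\tau(K)-1$. Hence $\tau(L(X))\le0$.

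By Lemma~\ref{glue}, two merging band moves take $P(Y)\sqcup L(X)$ to $P(Y+X)$. So $\tau(P(Y+X))\le\tau(P(Y))$, that is, $X\preceq0$. The same argument for $-K$ gives $-X\preceq0$. This proves \eqref{eq:null}.
\end{proof}

The case $p=2$ is \cite[Theorem 1.1]{lz}. For the rest of the section, fix a field $k$ of characteristic $p\ne2$. As in \cite{lz}, we study the Bar-Natan complex of the companion tangle, and we first recall what is needed from \cite{bn,kwz1}.

A four-ended tangle $T$ with a marked end $*$ has a bigraded complex $C(T)$, its cube of resolutions. Since 2 is invertible, the morphisms between crossingless tangles $u$ and $u'$ form the module $k[x_\gamma]/(x_\gamma^2-x_{\gamma'}^2)$. It has one variable, or \emph{dot}, for each circle $\gamma$ of $u\cup u'$. A saddle followed by its reverse is the sum of the dots on the two arcs involved. We put $H=2x_*$. A closed circle with dot $x$ can be traded for two summands, indexed by $1$ and $x$.

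In this way $C(T)$ becomes a complex over $\cB=\operatorname{End}(\bullet\oplus\circ)$, where $\bullet$ is a pair of parallel strands and $\circ$ is a pair of turnbacks. The algebra $\cB$ is generated by the saddles $S$ and the elements $D=x_*-x$, where $x$ is the dot on the unmarked arc. The relations are $DS=SD=0$, and $H=D+S^2$. We use the following results of Kotelskiy, Watson and Zibrowius \cite{kwz1}.

\begin{enumerate}
\item[(K1)] The complex $C(T)$ is homotopy equivalent to a direct sum of zigzags and loops, its \emph{reduced form}. A \emph{zigzag} is a sequence of generators, each $\bullet$ or $\circ$, in which consecutive generators are joined by an arrow in one direction or the other. The labels of the arrows alternate between positive powers of $D$ and positive powers of $S$. A \emph{loop} is the cyclic version, with a local system. Mirroring $T$ reverses all arrows.
\item[(K2)] Let $\overline{T'}$ be the reversed mirror image of $T'$. Up to a fixed shift, $\Mor(C(\overline{T'}),C(T))$ computes the reduced Bar-Natan homology of $T'\cup T$ as a graded $k[H]$--module. Setting $H=0$ gives reduced Khovanov homology. For a knot, the Bar-Natan homology modulo torsion is free of rank one, generated in quantum degree $s_p$.
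\end{enumerate}

We need one restriction on zigzags. Restrictions of this type, and the idea of proving them with matrix factorizations, are due to Kotelskiy, Watson and Zibrowius. They treat $\mathbb F_2$ in \cite{kwz2} and arbitrary fields in \cite{kwz3}. We give a direct proof of the one case we use, in a form of the Khovanov--Rozansky construction \cite{kr} modeled on Ballinger's \cite{bal}.

\begin{lemma}\label{spiral}
No zigzag in the reduced form of $C(T)$ has an end $z_0$ at which it begins
\[
z_0\xrightarrow{\ D\ }z_1\xrightarrow{\ S\ }z_2\xrightarrow{\ D\ }z_3\xrightarrow{\ \ell\ }z_4,
\qquad z_0=z_1=\bullet,\quad z_2=z_3=\circ,\quad \ell\in\{S,S^2\}.
\]
\end{lemma}

\begin{proof}
We lift $C(T)$ to a complex of matrix factorizations and show that such a zigzag obstructs the lift.

\smallskip
\emph{Step 1: the algebra.} Let $\{f,g\}$ denote the free module on an even generator $\xi_0$ and an odd generator $\xi_1$, with $d\xi_1=f\xi_0$ and $d\xi_0=g\xi_1$. Up to a parity shift it is $\{g,f\}$. We use the row operations
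\[
\{f,g\}\otimes\{f',g'\}\ \cong\ \{f+rf',g\}\otimes\{f',g'-rg\}\ \cong\ \{f,g+rf'\}\otimes\{f',g'-rf\}.
\]
We also use exclusion of variables. If $f$ is a variable that does not occur in the potential, then deleting a factor $\{f,g\}$ and setting $f=0$ preserves the homotopy type over the other variables \cite{kr}.

Over $R=k[a,b,c]$, put $M_\bullet=\{a,bc\}$ and $M_\circ=\{ac,b\}$. Define
\[
S=\operatorname{diag}(c,1)\colon M_\bullet\to M_\circ,\qquad S=\operatorname{diag}(1,c)\colon M_\circ\to M_\bullet,
\]
and let $D$ be $-b$ on $M_\bullet$ and $a$ on $M_\circ$. A direct calculation shows that every closed odd map between these factorizations is exact. It also shows that the closed even maps modulo homotopy form the algebra $\cB$.

\smallskip
\emph{Step 2: the cube.} Take a connected diagram of $T$ with $N$ crossings. It has $N+3$ regions. Give each region a variable, and let $\Lambda$ be the polynomial ring generated by their differences. For four regions $y_1,\dots,y_4$, listed in a fixed cyclic direction around a crossing or around the boundary, put
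\[
a=y_1-y_3,\qquad b=y_2-y_4,\qquad c=y_1-y_2+y_3-y_4.
\]
At the boundary, number the regions so that $\bullet$ joins regions 1 and 3, and $*$ lies between regions 1 and 2. This makes $\Lambda$ a polynomial ring over $R$. Shade the regions in checkerboard fashion with region 1 black. For each edge $\epsilon$, let $x_\epsilon$ be the adjacent black variable minus the adjacent white one. At the four ends these agree with the dots in $\cB$; for instance, $2x_*=a-b+c$.

At a crossing $v$, number the regions so that the 0--smoothing joins regions 1 and 3, and take the map $S\colon\{a_v,b_vc_v\}\to\{a_vc_v,b_v\}$. The identity
\[
abc=\sum_{i\in\Z/4}y_iy_{i+1}(y_i-y_{i+1})
\]
shows that $\sum_va_vb_vc_v=abc$, since the terms of interior edges cancel. Tensoring over all crossings thus gives a commutative cube of factorizations $N_u$ of $abc$. All objects and maps below are homogeneous when the variables have degree 2.

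Suppose that the resolution $u$ consists of $\star\in\{\bullet,\circ\}$ and $l$ circles. We claim that, over $R$ and up to parity,
\begin{equation}\label{eq:deloop}
N_u\ \simeq\ M_\star\otimes_RR[x_1,\dots,x_l]/(x_i^2-x_*^2),
\end{equation}
with each $x_\epsilon$ acting as the dot on its component.

By symmetry take $\star=\bullet$. Up to parity, $N_u=\bigotimes_v\{f_v,g_v\}$, where $f_v$ is the difference of the two regions joined at $v$. Let $V$ be the span of the $f_v$. The resolution has $l+3$ regions, so $\dim V=N-l$. Moreover, $V\cap R$ is spanned by $a$.

The quotient $\Lambda/(V)$ is the polynomial ring on the dots of the $l+2$ components. In it, $g_v=\pm(x^2-x'^2)$, where $x$ and $x'$ belong to the components that meet at $v$. Because the diagram is connected, the $g_v$ span the $(l+1)$--dimensional space of all such differences of squares.

Row operations with constant coefficients bring $N_u$ to the form
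\[
\{a,g\}\otimes\bigotimes_j\{f'_j,g'_j\}\otimes\bigotimes_{i=1}^l\{0,g''_i\},
\]
where $a$ and the $f'_j$ are a basis of $V$. From $ag+\sum f'_jg'_j=abc$ we get $g\equiv bc$ and $g'_j\equiv0$ modulo $(V)$. Hence $bc$ and the $g''_i$ form a basis for the differences of squares. Excluding the variables $f'_j$ leaves $\{a,bc\}\otimes\bigotimes\{0,g''_i\}$ over $R[x_1,\dots,x_l]$. Further row operations replace $g''_i$ by $x_i^2-x_*^2$. This proves \eqref{eq:deloop}.

\smallskip
\emph{Step 3: the edge maps.} By \eqref{eq:deloop}, an edge of the cube gives a morphism $\phi\colon u\to u'$ in Bar-Natan's category that commutes with all the dots $x_\epsilon$. Reversing $S$ gives another such morphism $\phi'\colon u'\to u$, with $\phi'\phi=c_v$. Up to sign, $c_v$ is the saddle followed by its reverse, which is nonzero. In particular, the parities of all the $N_u$ agree.

Since $\phi$ commutes with dots, it is determined by its restriction to the summand $\star$ of $u$ indexed by 1. This restriction lies in the cyclic module of morphisms $\star\to u'$. If the saddle merges two circles of $\star\cup u$, then the restricted saddle generates this module. If it splits a circle into two with dots $x$ and $x'$, then the restriction of $\phi$ is killed by $x-x'$. It is therefore a multiple of the restricted saddle $x+x'$. In both cases $\phi$ is the saddle times a polynomial in the dots, and the same holds for $\phi'$. Comparing degrees in $\phi'\phi=c_v$ shows that both polynomials are nonzero constants.

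Both cubes commute, and a composite of two saddles is nonzero. So these constants form a multiplicative cocycle on the cube, and rescaling the vertices removes them. We have now produced a strict complex of factorizations whose image in the homotopy category is isomorphic to $C(T)$. That complex in turn is isomorphic to the sum of its reduced form and a contractible complex.

\smallskip
\emph{Step 4: the obstruction.} By the homological perturbation lemma, we may replace each term of the complex by the corresponding sum of factorizations $M_z$, one for each generator $z$. The total differential becomes
\[
\delta=\delta_0+\delta_1+\delta_2+\cdots,\qquad\delta^2=abc.
\]
Here $\delta_j$ raises homological degree by $j$ and has parity $j+1$, the map $\delta_0$ is $\pm d$, and $\delta_1$ represents the differential over $\cB$. After conjugating $\delta$ by a map of the form $1+h$, we may assume that the entries of $\delta_1$ are given by the matrices of Step 1.

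Let $\mathfrak m=(a,b,c)$, and note that $\delta_0\equiv0$ modulo $\mathfrak m$. The equation $\delta_0\delta_2+\delta_2\delta_0=-\delta_1^2$ determines each entry of $\delta_2$ up to a closed odd map. Such a map is exact, so it vanishes modulo $\mathfrak m$.

Define odd maps by $\alpha(\xi_0)=\xi_1$, $\beta(\xi_1)=\xi_0$ and $\alpha(\xi_1)=\beta(\xi_0)=0$. Then $d\beta+\beta d=bS$ as a map $M_\bullet\to M_\circ$. Also, $d\alpha+\alpha d$ is $aS$ as a map $M_\circ\to M_\bullet$, and is $aS^2$ as a map $M_\circ\to M_\circ$. So, modulo $\mathfrak m$, the only entry of $\delta_2$ leaving $z_0$ is $\pm\beta$, which goes to $z_2$. The entry from $z_2$ to $z_4$ is $\pm\alpha$.

Apply the relation
\[
\delta_2^2+\delta_1\delta_3+\delta_3\delta_1\equiv0\pmod{\mathfrak m}
\]
to $\xi_1\in M_{z_0}$, and take the coefficient of $\xi_1\in M_{z_4}$. The first term contributes $\pm1$. The second contributes 0, because every arrow into $z_4$ has its $\xi_1$ coefficient in $\mathfrak m$. The third contributes 0, because the only arrow leaving $z_0$ is $D$. This is a contradiction.
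\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4} for $s_p$, $p\ne2$]
Let $T_n$ consist of two parallel copies of an arc tied into $K$, with $n$ half twists. Then $P(K,t)=T_P\cup T_{2t}$ for a tangle $T_P$ that depends only on $P$. Closing $T_n$ with $\circ$ gives the unknot. By (K2), the homology of $\Mor(C(T_n),\circ)$ is $k[H]$, and the complex
\[
W(C(T_n))=\Mor(\circ,C(T_n))/H
\]
has one-dimensional homology.

In $W$, a generator $\bullet$ contributes one basis vector $S$, and a generator $\circ$ contributes two, $1$ and $D=-S^2$. For a reduced form, the only arrows that act nontrivially on $W$ are those labeled $S$, and those labeled $D$ or $S^2$ between two generators $\circ$. The vectors $1$ never occur in a boundary.

Choose $n$ so that the reduced form $C$ of $C(T_n)$ has as few generators as possible.

\smallskip
\emph{No zigzag of $C$ ends in $\circ$.} Suppose that $z=\circ$ is an end with no incoming arrow; the other case is dual. The projection $\pi\colon C\to\circ$ onto $z$ is a chain map. It has an identity entry, so it generates $H_*\Mor(C,\circ)\cong k[H]$.

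The two smoothings of an added crossing turn $T_{n\pm1}$ into $T_n$ and $\circ$. So, for one choice of sign, $C(T_{n\pm1})$ is the cone of a homogeneous map $C\to\circ$. This map is homotopic to $\lambda H^j\pi$ for some $\lambda\in k$ and $j\ge0$. If $\lambda=0$ or $j>0$, then $W$ of the cone would have three-dimensional homology. Hence $C(T_{n\pm1})$ is the cone of $\pi$, which is equivalent to $C$ with $z$ deleted. This contradicts the choice of $n$.

\smallskip
\emph{The integer $n$ is even.} Arrows labeled by powers of $D$ now pair off all the generators $\circ$. So $\Mor(\bullet,C)/H$ has even dimension. This complex computes the reduced Khovanov homology of the $(2,n)$--cable of $K$. That homology has odd dimension when the cable is a knot. Hence $n=2t_0$ for an integer $t_0$.

\smallskip
\emph{Some zigzag has an end $z_0=\bullet$ that meets no power of $S$.} Since $W(C)$ has odd dimension, some summand of $C$ has an odd number of generators $\bullet$. This summand must be a zigzag in which exactly one $\bullet$, necessarily an end, meets no power of $D$. If that is its only generator, call it $z_0$. Otherwise let $z_0$ be the other end.

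\smallskip
Let $Z$ be the rest of this zigzag. Statement \eqref{eq:null} for a knot is equivalent to the same statement for its mirror image. So, if $Z\ne0$, we may assume that the first arrow is $z_0\xrightarrow{D^j}z_1$. We claim that $\psi=D^{j-1}\colon z_0\to z_1$ is a chain map $\bullet\to Z$.

If not, then $j=1$ and there is an arrow $z_1\xrightarrow{S^i}z_2$. The vector belonging to $z_0$ spans a summand of $W(C)$, so the rest of $W(C)$ is acyclic. If $i>1$, then $z_1$ would span another summand. Hence $i=1$ and $z_2=\circ$. The vector $1$ at $z_2$ is not a boundary, so it is not a cycle. This forces an arrow $z_2\xrightarrow{D}z_3$. The same reasoning at $z_3$ forces an arrow $z_3\to z_4$ labeled $S$ or $S^2$. Lemma~\ref{spiral} excludes this, and the claim follows.

Let $v$ be the central element of $\cB$ that is $D$ on $\bullet$ and $0$ on $\circ$. We have shown that $C$ has the cone of $v\psi\colon\bullet\to Z$ as a summand. (If $Z=0$, take $\psi=0$.) Note that $v=x_*-x_\epsilon$, where $\epsilon$ is the end joined to $*$ by $\circ$.

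Now let $P$ be a pattern. Since $P(U,0)$ is a knot and its two strands through the disk are oppositely oriented, $T_P$ connects its ends as $\circ$ does. Its strand from $*$ to $\epsilon$ therefore passes through crossings an even number of times. The sum of the dots on two opposite edges at a crossing is null-homotopic, by the reverse saddle. Hence $v$ is null-homotopic on $Y=C(\overline{T_P})$.

It follows that the map $\Mor(Y,\bullet)\to\Mor(Y,Z)$ induced by $v\psi$ is null-homotopic. So $H_*\Mor(Y,\bullet)$ is a summand of $H_*\Mor(Y,C)$, with a grading shift that depends only on $z_0$. By (K2), these are the Bar-Natan homologies of $P(U,0)$ and $P(K,t_0)$, and both have rank one. Thus $s_p(P(K,t_0))-s_p(P(U,0))$ is independent of $P$. Taking $T_P=\circ$ shows that it is zero. This proves \eqref{eq:null}.
\end{proof}

\section{Realization result}

\restate{thm5}{Suppose that $\theta_{\nu_1},\dots,\theta_{\nu_r}$ are linearly independent. Given a $2g\times2g$ Seifert matrix $A$ and integers $|a_i|\le g$, some knot $K$ bounds a genus $g$ surface with Seifert matrix $A$ and has $\nu_i(K)=a_i$ for all $i$. The hypothesis holds for the pair $\tau$, $s/2$.}

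\begin{proof}
Realize $A$ by a disk with $2g$ bands. Let $F(K_1,\dots,K_{2g})$ be the boundary after tying $K_j$, with framing zero, into the $j$th band. This does not change the Seifert matrix, and as a function of each $K_j$ it is a pattern operation.

We use Rudolph's trefoil insertion, as in \cite[Section 4]{ln}. Applied to the surface and to its mirror image, it gives knots $K_j^\pm$ such that
\[
\nu(F(K_1^\pm,\dots,K_{2g}^\pm))=\pm g\quad\text{for every }\nu.
\]
Choose $N$ larger than every $|\theta_{\nu_i}(K_j^\pm)|$. By independence, the image of $\cC$ in $\R^r$ contains a lattice. We can therefore choose knots $K_j$ with $\theta_{\nu_i}(K_j)>N$ for $j\le g+a_i$, and $\theta_{\nu_i}(K_j)<-N$ for $j>g+a_i$. Let $K=F(K_1,\dots,K_{2g})$.

Fix $i$, and replace the last $g-a_i$ of the knots $K_j$ by $K_j^+$. Theorem~\ref{thm2}(a), applied one band at a time, shows that the resulting knot has $\nu_i\ge g$. By \eqref{eq:mod}, $\nu_i(K)\ge g-(g-a_i)=a_i$. Replacing the first $g+a_i$ knots by $K_j^-$ gives $\nu_i(K)\le a_i$ in the same way.

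For the last assertion, $\theta_\tau=2\tau$ takes the values 2 and 20 on $T_{2,3}$ and $T_{5,6}$. Hedden and Ording \cite{ho} show that $s(D_+(T_{2,3},2))=2$, so $\theta_{s/2}(T_{2,3})\ge3$ by Theorem~\ref{thm4}. Since $\TB(-T_{5,6})=-30$ \cite{eh}, Theorem~\ref{thm1} gives $\theta_{s/2}(T_{5,6})\le29$. The two homomorphisms are therefore not proportional.
\end{proof}

\end{document}
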